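\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}{Condition}
\theoremstyle{definition}
\newtheorem{NOTI}[THM]{Notion}
\newtheorem{REM}[THM]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Prob}{\textup{\textsc{Prob}}}
\newcommand{\Mean}{\textup{\textsc{Mean}}}
\newcommand{\sP}{\textup{\#P}}

\title{A complexity dichotomy for the exact stationary analysis of open queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the steady state of an open Markovian queueing network can be evaluated exactly in polynomial time. Fix finitely many station types, including the exponential single-server queue, and allow networks of any size. If every type is quasi-reversible, then stationary probabilities are products of single-station probabilities. We prove that in every other case it is \sP-hard to compute them to a prescribed number of bits. For mean queue lengths in acyclic networks we prove the same dichotomy, with Poisson departures in place of quasi-reversibility. One offending station is enough. In particular, the mean queue length becomes \sP-hard when a single server of an acyclic Jackson network is given any fixed non-exponential phase-type service distribution. These results are converses of the theorems of Burke, Jackson and Kelly, and they apply to every possible solution method.
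\end{abstract}

\section{Introduction}\label{sec-intro}

This paper is concerned with the cost of exact stationary analysis. Its starting point is a question of Masuyama~\cite{Masu23}: for which Markov chains can an algorithmic procedure construct the exact stationary distribution? For ergodic upper block-Hessenberg Markov chains (UBH-MCs), he gave a convergent procedure that needs finitely many operations per iteration. If convergence is the only requirement, the class is very large, since suitable truncations converge for every positive recurrent chain with bounded rates~\cite{Wolf80}. What distinguishes the models regarded as solved is that their solutions can be evaluated quickly. We answer the question in this quantitative form for open queueing networks.

Queueing networks are a principal source of multi-dimensional UBH-MCs. In a network with $d$ stations, the states with $n$ customers in total form a level of size at least $\binom{n+d-1}{d-1}$, so level-by-level procedures are expensive when $d$ is large. The classical way around this is product form~\cite{Jack57,BCMP75,Kell79}. However, the absence of a product form does not in itself exclude other exact methods. There might be a determinantal formula, a fast recursion, or a network version of the Pollaczek--Khinchine formula. We show that no such method is efficient, unless all problems in \sP{} can be solved in polynomial time.

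We begin with the definition of stations. A \emph{station type} consists of a countable state set, a finite set of customer classes $c$, and nonnegative matrices $H$, $D_c$ and $A_c$ indexed by the states. Each state specifies the number of customers in every class, and only finitely many states have a given total. The matrix $H$ holds the rates of the transitions that change none of these numbers. The matrix $D_c$ holds the rates of class-$c$ departures, and the stochastic matrix $A_c$ gives the effect of a class-$c$ arrival. A departure or an arrival changes the number in its own class by one. The row sums of $H$ and $D_c$ are assumed to be bounded. Phase-type service, multiple servers, priorities, processor sharing and vacations all fit this definition. The \emph{exponential type} is the single-class single-server queue with service rate one.

In isolation, with Poisson arrivals of rates $\lambda=(\lambda_c)$, a station has the generator
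\[
G(\lambda)=H+\sum_cD_c-\operatorname{diag}\Bigl(H\ve+\sum_cD_c\ve\Bigr)+\sum_c\lambda_c(A_c-I),
\]
where $\ve$ is a column of ones. We call a rational vector $\lambda\ge0$ \emph{admissible} if all rows of $e^{G(\lambda)t}$ converge to a common probability vector $\varpi$ as $t\to\infty$. The support of $\varpi$ is then a closed irreducible class.

A \emph{network} has stations $i=1,\dots,d$. Station $i$ has a type, a speed $\mu_i>0$ and external Poisson arrival rates $\alpha_{ic}$. A class-$c$ departure from station $i$ joins station $j\ne i$ in class $c'$ with probability $p_{ic,jc'}$, and leaves the network with the remaining probability. The routing matrix has spectral radius less than one. The generator is
\begin{equation}\label{eq-Q}
Q=\sum_i\mu_iG_i(0)+\sum_{i,c}\alpha_{ic}(A_{ic}-I)+\sum_{i,c,j,c'}p_{ic,jc'}\,\mu_iD_{ic}(A_{jc'}-I),
\end{equation}
where a matrix with subscript $i$ acts on the $i$th coordinate. This generator is block tridiagonal in the total population, and so it defines a UBH-MC. Let $\lambda_i=(\lambda_{ic})$ solve the traffic equations $\lambda_{jc'}=\alpha_{jc'}+\sum_{i,c}\lambda_{ic}p_{ic,jc'}$. The network is \emph{admissible} if every $\lambda_i/\mu_i$ is admissible and $Q$ has exactly one stationary distribution $\pi$. It is \emph{acyclic} if its stations can be numbered so that customers always move to higher numbers.

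\begin{NOTI}[Exact evaluation]\label{notion}
Fix a finite set $\cF$ of station types that contains the exponential type. The input consists of an admissible network with types in $\cF$ and rational data, and an integer $b$ written in unary. The output is a rational number within $2^{-b}$ of the following quantity.
\begin{enumerate}
\item[(i)] In the problem $\Prob(\cF)$: the stationary probability that certain listed stations are in certain listed states.
\item[(ii)] In the problem $\Mean(\cF)$: the stationary mean number of customers, assumed finite, at a given station of an acyclic network.
\end{enumerate}
A problem \emph{reduces to single stations} if it can be solved in polynomial time with an oracle for its case $d=1$. Hardness refers to polynomial-time Turing reductions.
\end{NOTI}

Two classical conditions on a station type govern these problems.

\begin{CON}[Quasi-reversibility]\label{cond-QR}
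For every admissible $\lambda$ and every class $c$, we have $\varpi D_c=\lambda_c\varpi$.
\end{CON}

\begin{CON}[Poisson departures]\label{cond-Burke}
For every admissible $\lambda$, the stationary departure streams of the classes are independent Poisson processes.
\end{CON}

The sufficiency of these conditions has long been known. Burke~\cite{Burk56} verified Condition~\ref{cond-Burke} for exponential servers, and Kelly~\cite{Kell79} built the theory of product-form networks on Condition~\ref{cond-QR}. The known converses concern the form of the solution. Finch~\cite{Finc59} studied when the M/G/1 queue has Poisson departures, and Chao et al.~\cite{Chao98} gave necessary and sufficient conditions for a product form. Other networks are treated by truncation~\cite{Masu19,Masu23}, by approximation~\cite{Whit83} or by simulation~\cite{Blan19}.

Several lower bounds are known for other problems. Louth, Mitzenmacher and Kelly~\cite{Lout94} proved that the normalizing constant of a loss network is \sP-hard to compute. There the difficulty comes from capacity constraints in a product-form model. Papadimitriou and Tsitsiklis~\cite{Papa99} proved that optimal network control is intractable. Gamarnik~\cite{Gama07} proved undecidability results for stationary distributions of constrained random walks, and Gamarnik and Katz~\cite{Gama09} did so for the stability of deterministic priority networks. Those two constructions simulate counter machines by specially designed transition rules. We know of no earlier hardness result for the steady state of generalized Jackson networks, and of no classification of station types by complexity.

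This paper proves that the two conditions are also necessary for efficient exact evaluation, unless \sP{} is tractable (Theorems~\ref{thm-prob} and~\ref{thm-mean}):
\begin{center}
\begin{tabular}{lll}
Problem & Reduces to single stations if & Otherwise\\ \hline
$\Prob(\cF)$ & every type satisfies Condition~\ref{cond-QR} & \sP-hard\\
$\Mean(\cF)$ & every type satisfies Condition~\ref{cond-Burke} & \sP-hard
\end{tabular}
\end{center}
The hard networks are acyclic, and all their stations but one are lightly loaded exponential servers. Their stability and the existence of their moments are evident, and their data are ratios of polynomially bounded integers.

The proof encodes the number of perfect matchings of a graph in one Taylor coefficient of a stationary quantity, viewed as a function of the routing probabilities and arrival rates. The expansion is of the light-traffic kind developed in~\cite{Hoog88,Reim89,Blas95}, and the use of interpolation in counting reductions goes back to Valiant~\cite{Vali79b}. The main new step is a network of exponential servers that turns any failure of Condition~\ref{cond-QR} or~\ref{cond-Burke}, however slight, into a count of matchings. It exploits overtaking, which is known to create dependence among sojourn times in Jackson networks~\cite{Walr80}.

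Five sections follow. Section~\ref{sec-existing} recalls the known exact solutions. Section~\ref{sec-expansion} develops the expansion. Section~\ref{sec-main} states and proves the two dichotomy theorems. Section~\ref{sec-special} treats single entries of $\pi$ and some standard stations, and Section~\ref{sec-concluding} concludes. Two lemmas on polynomials are proved in Appendix~\ref{app}.

\section{The existing exact solutions}\label{sec-existing}

This section covers the tractable side of the dichotomy. We first describe the departure process of an isolated station, and then prove the two known sufficiency results in our setting.

Fix a type and an admissible $\lambda$, and write $G=G(\lambda)$. For a bounded function $g$ of the state and times $t_1<\dots<t_r<0$, let
\begin{equation}\label{eq-m}
m_g(c_1,t_1;\dots;c_r,t_r)=\varpi D_{c_1}e^{G(t_2-t_1)}D_{c_2}\cdots D_{c_r}e^{-Gt_r}g .
\end{equation}
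We extend $m_g$ symmetrically in the pairs $(c_l,t_l)$. It is bounded, and it is continuous wherever the times are distinct.

The function $m:=m_{\ve}$ is the $r$th factorial moment density of the stationary departure process. It depends only on time differences. In equilibrium customers depart at the rate at which they arrive, so $m(c,t)=\lambda_c$, and therefore
\begin{equation}\label{eq-mix}
\lim_{t\to\infty}\|\varpi D_ce^{Gt}-\lambda_c\varpi\|_1=0 .
\end{equation}
A Poisson process is determined by its factorial moments. Hence Condition~\ref{cond-Burke} holds if and only if $m=\lambda_{c_1}\cdots\lambda_{c_r}$ almost everywhere, for all admissible $\lambda$, all $r$ and all classes. In particular, Condition~\ref{cond-QR} implies Condition~\ref{cond-Burke}. The exponential type satisfies both.

For an admissible network, let $\varpi_i$ be the stationary distribution of $G_i(\lambda_i/\mu_i)$.

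\begin{PROP}[see \cite{Kell79}]\label{prop-QR}
If all stations satisfy Condition~\ref{cond-QR}, then $\pi=\varpi_1\otimes\dots\otimes\varpi_d$.
\end{PROP}

\begin{proof}
The product $\xi$ on the right satisfies $\xi\mu_iD_{ic}=\lambda_{ic}\xi$. By \eqref{eq-Q} and the traffic equations, $\xi Q=\xi\sum_i\mu_iG_i(\lambda_i/\mu_i)=0$.
\end{proof}

\begin{PROP}\label{prop-Burke}
If the network is acyclic and all stations satisfy Condition~\ref{cond-Burke}, then the $i$th marginal of $\pi$ is $\varpi_i$ for every $i$.
\end{PROP}

\begin{proof}
Number the stations along the direction of flow, and run the stationary network on $[0,\infty)$. Consider the streams that enter stations $i,\dots,d$ from outside or from stations $1,\dots,i-1$, one stream for each destination and class. We show by induction that they are independent Poisson processes. This is clear for $i=1$. Suppose that it holds for $i$.

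The path of station $i$ is determined by its initial state, its input streams, and private random variables independent of all the streams above. Conditioning on the initial state changes the joint law of the streams and the private variables in an absolutely continuous way. Thus time averages of bounded local functionals of the station and the streams have the same almost sure limits as they would with an independent initial state. In that case the station is the isolated chain, which converges to equilibrium, and the streams bound for later stations are independent of it. Since the network is stationary, these limits identify its law.

Hence station $i$ has marginal $\varpi_i$. Its departure streams are independent Poisson processes, independent of the streams bound for later stations. Random splitting and merging preserve these properties, which completes the induction.
\end{proof}

\section{An expansion of the stationary distribution}\label{sec-expansion}

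This section provides the tool used in all our reductions. We first expand a stationary expectation as a sum over diagrams. We then calculate the contribution of an exponential station to a diagram. Finally, we show that an oracle for the expectation gives access to signed sums of diagrams.

\subsection{Test networks and diagrams}

Fix a station type and an admissible $\lambda$. A \emph{test network} has stations of two kinds. A \emph{source} has the fixed type, speed one and external arrival rates $\lambda$, and receives no other customers. Every other station is of the exponential type, and its speed is called its \emph{rate}; only these stations are called exponential below.

The stations are joined by an acyclic set of \emph{arcs}. Each arc $a$ ends at an exponential station $j(a)$ and has a parameter $p_a\ge0$. If $a$ starts at a station, it carries that station's departures of one specified class with probability $p_a$. If $a$ is \emph{external}, it carries Poisson arrivals of rate $p_a$. Let $|p|=\sum_ap_a$. Let $\mu_*$ be the least rate of an exponential station, and let $\Lambda\ge1$ be an integer bound on the departure rate of every station.

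Write a state as $(x,y)$, where $x$ lists the states of the sources and $y$ lists the other queue lengths. Let $U_j$ add one customer to station $j$. Let $D_a$ be the matrix of departure rates at the start of $a$, with $D_a=I$ if $a$ is external. Then
\[
Q=Q_0+\sum_ap_aV_a,\qquad V_a=D_a(U_{j(a)}-I).
\]
Under $Q_0$ the stations are independent, and the exponential stations only drain. Let $\pi_0$ be the law under which the sources are independent with law $\varpi$ and $y=0$.

We consider product functions $f=\prod_if_i$ of the station states with $|f(x,y)|\le2^{|y|}$, where $|y|=\sum_jy_j$. A \emph{diagram} is a sequence of \emph{events} $(a_1,t_1),\dots,(a_r,t_r)$ with $t_1<\dots<t_r<0$. An event on an arc is an \emph{out-event} of the station where the arc starts, and an \emph{in-event} of the station where it ends. Since all the matrices involved are tensor products,
\begin{equation}\label{eq-factor}
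\pi_0V_{a_1}e^{Q_0(t_2-t_1)}V_{a_2}\cdots V_{a_r}e^{-Q_0t_r}f=\prod_iw_i .
\end{equation}
The \emph{factor} $w_i$ depends only on the events of station $i$. It is obtained by starting that station from its marginal under $\pi_0$, letting it evolve as under $Q_0$, inserting $U-I$ at each in-event and the departure matrix at each out-event, and applying $f_i$ at time $0$. For a source, the factor is \eqref{eq-m} with $g=f_i$.

\begin{LEM}\label{lem-expansion}
If $|p|\le\mu_*/(18\Lambda)$, then the test network is admissible, each exponential station has load at most $1/18$, and
\begin{equation}\label{eq-series}
\pi f=\sum_{r\ge0}\ \sum_{a_1,\dots,a_r}p_{a_1}\cdots p_{a_r}\int_{t_1<\dots<t_r<0}\ \prod_iw_i\;dt .
\end{equation}
The $r$th term is at most $(9\Lambda|p|/\mu_*)^r$ in absolute value, even if the integrand is replaced by its absolute value.
\end{LEM}

\begin{proof}
The flow into an exponential station is at most $\Lambda|p|\le\mu_*/18$. The sources evolve autonomously, so every stationary distribution keeps them in the support of $\varpi$, and we restrict $x$ accordingly. Because $|p|<1$, any departure may leave the network. Hence every state $(x',0)$ can be reached from every state, and there is at most one stationary distribution.

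For row vectors put $\|\xi\|=\sum_{x,y}|\xi(x,y)|2^{|y|}$. Call $\xi$ \emph{centered} if $\sum_y\xi(x,y)=0$ for every $x$. The vector $\xi V_a$ is always centered, and $\|\xi V_a\|\le3\Lambda\|\xi\|$.

Let $Y_t$ be the draining process started from $y$. The function $v(y)=2^{|y|}\one\{y\ne0\}$ satisfies $Q_0v\le-\mu_*v/2$. Thus the law of $Y_t$ differs in norm from the point mass at $0$ by at most $\frac32\EE v(Y_t)\le\frac32\,2^{|y|}e^{-\mu_*t/2}$. It follows that, for centered $\xi$,
\[
\|\xi e^{Q_0t}\|\le\tfrac32e^{-\mu_*t/2}\|\xi\| .
\]
On centered vectors, $R=\int_0^\infty e^{Q_0t}dt$ therefore has norm at most $3/\mu_*$ and satisfies $RQ_0=-I$. These estimates give the stated bound.

With $V=\sum_ap_aV_a$, the series $\xi=\pi_0\sum_{r\ge0}(VR)^r$ converges, has total mass one, and satisfies $\xi Q=0$ by telescoping. The rates are bounded, so the positive and negative parts of $\xi$ are invariant as well. Hence a stationary distribution exists, and it equals $\xi$. Writing out each $R$ and using \eqref{eq-factor} gives \eqref{eq-series}.
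\end{proof}

\subsection{The factor of an exponential station}

Let $\phi_\mu(u)=\mu e^{-\mu u}\one\{u>0\}$. For $s_1<s_2$ and $t_1<t_2$, define
\begin{align*}
\Theta(s_1,s_2;t)&=\mu e^{-\mu(t-s_1)}\bigl(\mu(t-s_2)-1\bigr)\one\{s_2<t\},\\
W(s_1,s_2;t_1,t_2)&=\mu^2e^{-\mu(t_2-s_1)}\bigl(1-2e^{-\mu(t_1-s_2)}\bigr)\one\{s_2<t_1\}.
\end{align*}
We extend these functions symmetrically in $(s_1,s_2)$ and in $(t_1,t_2)$.

\begin{LEM}\label{lem-factors}
Consider an exponential station with rate $\mu$ and $f_i\equiv1$.
\begin{enumerate}
\item[(i)] Its factor is zero if it has more out-events than in-events.
\item[(ii)] Its factor is zero if its last event is an in-event.
\item[(iii)] With one in-event at $s$ and one out-event at $t$, its factor is $\phi_\mu(t-s)$.
\item[(iv)] With in-events at $s,s'$ and one out-event at $t$, its factor is $\Theta(s,s';t)$.
\item[(v)] With in-events at $s,s'$ and out-events at $t,t'$, its factor is
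\[
\phi_\mu(t-s)\phi_\mu(t'-s')+\phi_\mu(t'-s)\phi_\mu(t-s')+W(s,s';t,t').
\]
\item[(vi)] Fix the times of $o$ out-events. The integral of the factor over the ordered times of $h$ in-events is $1$ if $h=o$, and is $0$ otherwise.
\end{enumerate}
Moreover, with $*$ denoting convolution,
\begin{align}
\int W(s,s';t,t')\,dt'&=\Theta(s,s';t),\label{eq-intW}\\
\int\Theta(s,s';t)\,ds'&=\mu^{-1}(\phi_\mu^{*3}-\phi_\mu)(t-s).\label{eq-intTheta}
\end{align}
\end{LEM}

\begin{proof}
The station starts empty, and the departure matrix annihilates the empty state. This gives (i) and (iii). Statement (ii) follows from $(U-I)\ve=0$.

For (iv), let $u>u'>0$ be the two values $t-s$ and $t-s'$. If both customers are added, the server is busy at time $t$ with probability $e^{-\mu u'}+\mu u'e^{-\mu u}$. If only one is added, this probability is $e^{-\mu u}$ or $e^{-\mu u'}$. The factor is $\mu$ times the first number minus the other two.

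In (v), only the term in which both customers are added survives. With the times ordered, it is the joint density of the two departure times. This density is $\phi_\mu(t_1-s_1)\phi_\mu(t_2-s_2)$ if $t_1<s_2$, and is $\mu^2e^{-\mu(t_2-s_1)}$ if $s_2<t_1$. Both cases agree with the stated formula.

For (vi), give the station external arrivals of a small rate $p$. By Condition~\ref{cond-QR}, its moment density of order $o$ is $p^o$. On the other hand, expand \eqref{eq-m} in powers of $p$, using the proof of Lemma~\ref{lem-expansion} for $\varpi$ and Duhamel's series for each matrix exponential. The coefficient of $p^h$ is the integral in (vi).

In \eqref{eq-intW}, the range $t'>t$ contributes $\mu e^{-\mu u}(1-2e^{-\mu u'})$, and the range $t'<t$ contributes $\mu e^{-\mu u}(\mu u'-2+2e^{-\mu u'})$. In \eqref{eq-intTheta}, put $v=t-s>0$. The range $s'>s$ contributes $e^{-\mu v}(\mu^2v^2/2-\mu v)$, and the range $s'<s$ contributes $e^{-\mu v}(\mu v-1)$. Adding the two parts proves each identity.
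\end{proof}

\subsection{Signed coefficients}

Give each arc a \emph{sign} and one of a fixed number of \emph{labels}, and prescribe a \emph{degree} for each label. In \eqref{eq-series}, keep only the diagrams that have the prescribed number of events for every label, and replace each $p_a$ by the sign of $a$. We call the result the \emph{signed coefficient}. The signs are only a bookkeeping device: every network submitted to an oracle has positive parameters.

\begin{LEM}\label{lem-extract}
Given an oracle for $\pi f$, the signed coefficient can be computed within $2^{-b}$ in time polynomial in $b$, the total degree and the size of the test network.
\end{LEM}

\begin{proof}
Give a common parameter to all arcs that have the same label and sign. Then $\pi f$ is a power series in a fixed number of variables. Let $\rho=\mu_*/(18\Lambda N_{\rm a})$, where $N_{\rm a}$ is the number of arcs. By Lemma~\ref{lem-expansion}, the absolute sum of the series is at most $2$ when all variables equal $\rho$. The signed coefficient is a signed sum of polynomially many Taylor coefficients of this series, and Lemma~\ref{lem-interp} computes each of them.
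\end{proof}

\section{The dichotomy theorems}\label{sec-main}

This section contains the main results. After stating them, we show that a station violating one of our conditions can detect a delay. We then construct a network of exponential servers whose signed delay distribution counts perfect matchings. Finally, we combine the two parts.

\begin{THM}\label{thm-prob}
If every type in $\cF$ satisfies Condition~\ref{cond-QR}, then $\Prob(\cF)$ reduces to single stations. Otherwise $\Prob(\cF)$ is \sP-hard, even if only two stations are listed.
\end{THM}

\begin{THM}\label{thm-mean}
If every type in $\cF$ satisfies Condition~\ref{cond-Burke}, then $\Mean(\cF)$ reduces to single stations. Otherwise $\Mean(\cF)$ is \sP-hard.
\end{THM}

\begin{REM}\label{rem-strong}
In both theorems, the proof gives hardness for networks with all of the following properties. They are acyclic. Exactly one station has the offending type, and it receives only external arrivals, at fixed rates. All other stations are exponential servers with load at most $1/18$. All speeds, arrival rates and routing probabilities are ratios of integers bounded by a polynomial in $d$.
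\end{REM}

We reduce from the following problem, which is \sP-hard by Valiant's theorem~\cite{Vali79a}: given a bipartite graph $\cG$ with $n$ left and $n$ right vertices, compute its number $\per\cG$ of perfect matchings. The type is fixed, so finitely many constants that depend on it may be built into the reduction.

\subsection{A frame that detects delay}

Our test network consists of a fixed \emph{frame} and a \emph{line} that depends on $\cG$. The frame contains the only source and an exponential station of rate $\gamma$, called the \emph{meter}. It also contains $k-1\ge0$ \emph{auxiliary} exponential stations, with rates $\nu_2,\dots,\nu_k$. For $r=2,\dots,k$, one arc takes class-$c_r$ departures from the source to auxiliary station $r$, and another leads from there to the meter. The \emph{entry arc} takes class-$c_1$ departures from the source into the line. The \emph{exit arc} leads from the line to the meter. We take $f_i\equiv1$ except at the source, where $f_i=g$, and at the meter.

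Suppose that each of these arcs carries exactly one event, and that the exit event occurs $u\ge0$ time units after the entry event. Multiply the factors of the frame, and integrate over its event times with $u$ fixed. The result is the \emph{response function}
\begin{equation}\label{eq-psi}
\psi(u)=\int_{(-\infty,0)^k}w_\gamma(s_1,\dots,s_k)\,M(s_1-u,s_2,\dots,s_k)\,ds .
\end{equation}
Here $w_\gamma$ is the factor of the meter, and
\[
M(t_1,s_2,\dots,s_k)=\int m_g(c_1,t_1;\dots;c_k,t_k)\prod_{r=2}^k\phi_{\nu_r}(s_r-t_r)\,dt_2\cdots dt_k .
\]
The function $M$ is bounded and continuous. The function $w_\gamma$ is integrable, by Lemma~\ref{lem-expansion} applied to the meter with a single external arc. Thus $\psi$ is bounded and continuous.

\begin{LEM}\label{lem-frame}
In each of the following cases, $\lambda$ and a frame with rational rates can be chosen so that $\psi$ is not constant.
\begin{enumerate}
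\item[(i)] The type violates Condition~\ref{cond-QR}, and $f$ is the indicator that the source is in a suitable state $x^*$ and the meter holds one customer.
\item[(ii)] The type violates Condition~\ref{cond-Burke}, and $f$ is the queue length at the meter.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Choose $\lambda$, $c_1$ and $x^*$ with $(\varpi D_{c_1})(x^*)\ne\lambda_{c_1}\varpi(x^*)$. Take $k=1$ and $\gamma=1$. Then
\[
\psi(u)=\int_0^\infty e^{-v}\chi(u+v)\,dv,\qquad \chi(v)=(\varpi D_{c_1}e^{Gv})(x^*).
\]
By \eqref{eq-mix}, $\chi$ is not constant. Since $\psi'=\psi-\chi$, neither is $\psi$.

(ii) Choose $\lambda$ at which Condition~\ref{cond-Burke} fails. Let $k$ be minimal such that, for some classes $c_1,\dots,c_k$, the function $\kappa=m-\lambda_{c_1}\cdots\lambda_{c_k}$ of $(t_1,\dots,t_k)$ is not almost everywhere zero. Then $k\ge2$. We have
\[
M(-u,0,\dots,0)-\lambda_{c_1}\cdots\lambda_{c_k}
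=\int_{(-\infty,0)^{k-1}}\kappa(-u,t_2,\dots,t_k)\prod_{r=2}^k\nu_re^{\nu_rt_r}\,dt .
\]
The function $\kappa$ is translation invariant. So, for some $u>0$, the function $\kappa(-u,\cdot)$ is not almost everywhere zero on this orthant. By uniqueness and continuity of Laplace transforms, there are rational $\nu_2,\dots,\nu_k>0$ for which the integral is nonzero at this $u$. On the other hand, the integral tends to zero as $u\to\infty$, by \eqref{eq-mix}, the minimality of $k$ and dominated convergence. Hence $M(-u,0,\dots,0)$ is not constant.

A change of time scale gives $w_\gamma(s)=w_1(\gamma s)$. With one external arc of rate $p$, a meter of rate one has mean queue length $p/(1-p)$. Comparing this with \eqref{eq-series} gives $\int w_1=k!$. It now follows from \eqref{eq-psi} that $\gamma^k\psi(u)\to k!\,M(-u,0,\dots,0)$ as $\gamma\to\infty$. Thus any sufficiently large integer $\gamma$ works.
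\end{proof}

\subsection{A line that counts matchings}

The idea of the construction is as follows. A signal travels along the line, and the signs force it to meet another customer at each of $2n$ stages. The $n$ customers met in the first half overtake the signal along edges of $\cG$, and each meets it again in the second half. Their routes must therefore form a perfect matching.

The line has parameters $\theta>0$, $\sigma>0$ and an integer $L\ge2$. It is a sequence of \emph{blocks}, each of which is a \emph{relay} (a single station, written $\bullet$) or a \emph{stage}:
\[
\bullet\;\mathsf L_1\;\bullet\;\mathsf L_2\;\cdots\;\bullet\;\mathsf L_n\;
\underbrace{\bullet\;\bullet\;\cdots\;\bullet}_{L\text{ middle relays}}\;
\mathsf R_1\;\bullet\;\mathsf R_2\;\bullet\;\cdots\;\mathsf R_n\;\bullet .
\]
All stations in these blocks are exponential with rate $\theta$. Each left stage $\mathsf L_l$ has three stations $g^+,g^-,g^0$, and each right stage $\mathsf R_{l'}$ has two stations $g^+,g^-$. In addition, each left vertex $l$ has a \emph{holder}, which is an exponential station of rate $\sigma$.

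There are two kinds of arcs. All signs are positive unless stated otherwise.
\begin{itemize}
\item \emph{Line arcs.} The entry arc ends at the first relay, and the exit arc starts at the last. Consecutive relays are joined by an arc. The relay before a stage has an arc to $g^+$ and a \emph{negative} arc to $g^-$. Every station of a stage has an arc to the next relay.
\item \emph{Side arcs.} Each left stage has an external arc to $g^+$ and a \emph{negative} external arc to $g^0$. Every station of $\mathsf L_l$ has an arc to holder $l$. For each edge $(l,l')$ of $\cG$, holder $l$ has an arc to the station $g^+$ of $\mathsf R_{l'}$.
\end{itemize}
There are $4n+L$ blocks. The line arcs thus fall into $4n+L+1$ \emph{cuts}: the entry arc, the exit arc, and the sets of arcs between consecutive blocks.

We use the following labels and degrees. The arc between the first two middle relays, called the \emph{middle arc}, has its own label, of degree $1$. The other line arcs share a label of degree $4n+L$. The side arcs share a label of degree $3n$. For each $r=2,\dots,k$, the two arcs of auxiliary station $r$ share a label of degree $2$.

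Let $\Xi(\sigma)$ be the signed coefficient. Let $S_j$ denote a sum of $j$ independent exponential random variables of rate $\theta$, and put
\begin{equation}\label{eq-Gamma}
\Gamma=\sum_{i=0}^{2n}(-1)^i\binom{2n}{i}\,\EE\,\psi(S_{4n+L+2i}).
\end{equation}

\begin{LEM}\label{lem-line}
There are an absolute constant $C$ and a function $Z$, analytic in the disk $|\sigma|<\theta/(4n)$, such that $\Xi(\sigma)=\sigma^n\theta^{-2n}Z(\sigma)$ for positive $\sigma$ in this disk, and
\begin{align}
|Z(\sigma)|&\le n!\,\|\psi\|_\infty\,C^{n+L},\label{eq-Zbound}\\
|Z(0)-\Gamma\per\cG|&\le n!\,\|\psi\|_\infty\,C^n(4/5)^L .\label{eq-Zzero}
\end{align}
\end{LEM}

\begin{proof}
We first identify the diagrams that survive cancellation, and then evaluate them. Diagrams with a zero factor are ignored throughout. By Lemma~\ref{lem-factors}~(i) and~(ii), each auxiliary station has exactly one in-event and one out-event.

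\emph{Step 1: a left stage with any event has an in-event on a line arc.} Consider the diagrams for which this fails, and take the first left stage at which it fails. Its station $g^-$ has no events. Suppose that the stage has $h$ external events and $o$ out-events, where $h+o>0$. Fix these numbers, the times and destinations of the out-events, and all events not involving the stage. Sum and integrate over the remaining choices: the times of the external events, and the assignment of all $h+o$ events to $g^+$ or $g^0$. These choices do not affect the degrees.

By Lemma~\ref{lem-factors}~(vi), an assignment contributes only if each of the two stations has as many in-events as out-events. It then contributes $(-1)^{o'}$, where $o'$ is the number of out-events of $g^0$. The total is $0$ if $h\ne o$, and is $(1-1)^o=0$ if $h=o$. We discard these diagrams.

\emph{Step 2: every cut carries exactly one event.} The middle arc carries an event. Going backward from it, Lemma~\ref{lem-factors}~(i) at the relays and Step~1 at the left stages show that every earlier cut carries an event. Going forward, Lemma~\ref{lem-factors}~(ii) shows the same for every later cut, because the later blocks have no outgoing side arcs. The prescribed degrees allow only $4n+L+1$ events on line arcs, so each cut carries exactly one.

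\emph{Step 3: every stage has an in-event on a side arc.} Otherwise, take the first stage that has none. It has one in-event and hence one out-event, both on line arcs. They belong to the same station, which is $g^+$ or $g^-$. Moving both events to the other of these two stations preserves the product of the factors and reverses the sign. So these diagrams cancel in pairs.

\emph{Step 4: the holders realize a perfect matching.} By Step~3, there are at least $n$ external events and at least $n$ out-events of holders. By Lemma~\ref{lem-factors}~(i), there are then at least $n$ in-events of holders. The side label has degree $3n$, so all three numbers equal $n$, and every stage has exactly one in-event on a side arc.

A left stage now has two in-events, and hence at most two out-events. One of these is on a line arc, so its holder has at most one in-event. Consequently every holder has exactly one in-event and one out-event. The $n$ out-events go to distinct right stages, and so they define a perfect matching of $\cG$.

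\emph{Step 5: the integrand.} In a left stage, let $s$ and $t$ be the times of the events on line arcs. Let $s'$ be the time of the external event and $t'$ the time of the event leading to the holder. The two in-events may go to $(g^+,g^+)$, $(g^+,g^0)$, $(g^-,g^+)$ or $(g^-,g^0)$, with signs $+,-,-,+$. In each of the last three cases, the factors summed over the assignment of the out-events give
\[
\phi_\theta(t-s)\phi_\theta(t'-s')+\phi_\theta(t'-s)\phi_\theta(t-s').
\]
By Lemma~\ref{lem-factors}~(v), the stage therefore contributes $W(s,s';t,t')$ in total.

A right stage has only one out-event, so both of its in-events go to $g^+$. It contributes $\Theta(s,\tau;t)$, where $\tau$ is the time of the event coming from the holder. Here $W$ and $\Theta$ are taken with $\mu=\theta$. Each relay contributes a factor $\phi_\theta$, and each holder a factor $\phi_\sigma$.

These factors vanish unless all events of the line occur no later than the exit event, and they depend only on time differences. We may thus measure time in the line from the entry event, and integrate out the frame by \eqref{eq-psi}. This gives $\Xi(\sigma)=\sigma^n\theta^{-2n}Z(\sigma)$ with
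\begin{equation}\label{eq-Z}
Z(\sigma)=\theta^{2n}\sum_{\mathcal M}\int\psi(u)\prod_{\rm relays}\phi_\theta\prod_{\rm left}W\prod_{\rm right}\Theta
\prod_{(l,l')\in\mathcal M}\one\{\tau_{l'}>t'_l\}\,e^{-\sigma(\tau_{l'}-t'_l)} .
\end{equation}
The sum is over the perfect matchings $\mathcal M$ of $\cG$. The integral is over all event times in the line other than the entry time, and $u$ is the exit time.

\emph{Step 6: estimates.} Let the \emph{span} $\omega$ of a block be the length of the shortest interval containing its event times. For a stage we have $|W|\le\theta^2e^{-\theta\omega}$ and $|\Theta|\le2\theta e^{-\theta\omega/2}$. Hence, with the time $s$ fixed,
\begin{equation}\label{eq-moment}
\int|W|\,e^{\theta\omega/4}\le C_0/\theta,\qquad\int|\Theta|\,e^{\theta\omega/4}\le C_0/\theta
\end{equation}
for an absolute constant $C_0$. For a relay, $\int\phi_\theta\,e^{\theta\omega/4}=4/3$ and $\int\phi_\theta\,e^{-\theta\omega/4}=4/5$.

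Where the integrand in \eqref{eq-Z} is nonzero, $0<\tau_{l'}-t'_l\le u$, and $u$ is at most the sum of the spans of all blocks. For complex $|\sigma|<\theta/(4n)$, the last product in \eqref{eq-Z} is therefore bounded by the product of $e^{\theta\omega/4}$ over all blocks. Together with \eqref{eq-moment}, this proves analyticity and \eqref{eq-Zbound}.

Now set $\sigma=0$ and omit the indicators in \eqref{eq-Z}. The integral no longer depends on $\mathcal M$. Integrating over the times of the side events by \eqref{eq-intW} and \eqref{eq-intTheta} turns each stage into $\theta^{-1}(\phi_\theta^{*3}-\phi_\theta)$. There are $2n+L$ relays, so each matching contributes
\[
\int\psi(u)\,\bigl[\phi_\theta^{*(2n+L)}*(\phi_\theta^{*3}-\phi_\theta)^{*2n}\bigr](u)\,du=\Gamma .
\]

It remains to bound the effect of omitting the indicators. Let $T$ be the sum of the spans of the middle relays. The line leaves $\mathsf L_l$ at least $T$ time units before it enters $\mathsf R_{l'}$. So, if $\tau_{l'}\le t'_l$, the spans of these two stages add up to at least $T$. The indicator that this happens for some pair is thus at most
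\[
e^{-\theta T/4}\prod_{\rm stages}e^{\theta\omega/4}.
\]
By \eqref{eq-moment}, the error for each matching is at most $\|\psi\|_\infty C_0^{2n}(4/5)^L$. This proves \eqref{eq-Zzero}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm-prob} and~\ref{thm-mean}]
The traffic equations can be solved exactly in polynomial time. The first assertions of the two theorems therefore follow from Propositions~\ref{prop-QR} and~\ref{prop-Burke}.

For the second assertions, take the frame of Lemma~\ref{lem-frame}~(i) or~(ii), respectively. Then $\pi f$ is supplied by an oracle for $\Prob(\cF)$ with two listed stations, or by an oracle for $\Mean(\cF)$. Choose rational numbers $0<u_0<u_1$ with $\psi(u_0)\ne\psi(u_1)$. We may assume that $n$ is large, since small graphs can be handled directly.

We first show that $L$ can be chosen so that $\Gamma$ dominates the error in \eqref{eq-Zzero}. Put
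\[
\theta=\frac{n^2+4n}{u_0},\qquad L=n^2+2j,\qquad\beta_j=\EE\,\psi(S_{n^2+4n+2j})\qquad(j\ge0).
\]
Then \eqref{eq-Gamma} is the forward difference $\Gamma_j:=\Delta^{2n}\beta_j$, where $\Delta\beta_j=\beta_{j+1}-\beta_j$. Let $j_1=\lceil\theta(u_1-u_0)/2\rceil=O(n^2)$. By the law of large numbers, $\beta_0\to\psi(u_0)$ and $\beta_{j_1}\to\psi(u_1)$ as $n\to\infty$. Also $|\beta_j|\le\|\psi\|_\infty$. Lemma~\ref{lem-diff} with $N=2n$ now gives an integer $J=O(n^4)$ such that
\begin{equation}\label{eq-lower}
\max_{0\le j\le J}|\Gamma_j|\ge2^{-O(n\log n)} .
\end{equation}
In contrast, the right side of \eqref{eq-Zzero} is $2^{-\Omega(n^2)}$ for every $j$.

Next we compute $Z(0)$ for a given $j\le J$. Since $\theta/(4n)>2$ for large $n$, Cauchy's estimate and \eqref{eq-Zbound} show that the Taylor coefficients of $Z$ have absolute sum at most $2^{O(n^4)}$. Apply Lemma~\ref{lem-interp} with one variable and $\rho=1$. It yields $Z(0)$ within $2^{-n^2}$ from the values of $Z$ at polynomially many rational points of $(0,1)$, each to polynomially many bits. These values are $\sigma^{-n}\theta^{2n}\Xi(\sigma)$, and Lemma~\ref{lem-extract} computes them in polynomial time.

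We do this for every $j\le J$, both for $\cG$ and for the graph $\cG_0$ consisting of $n$ disjoint edges. The results satisfy
\[
Y_j(\cG)=\Gamma_j\per\cG\pm2^{-\Omega(n^2)},\qquad Y_j(\cG_0)=\Gamma_j\pm2^{-\Omega(n^2)} .
\]
Choose $j$ to maximize $|Y_j(\cG_0)|$. By \eqref{eq-lower} and $\per\cG\le n!$, the integer nearest to $Y_j(\cG)/Y_j(\cG_0)$ is $\per\cG$. This proves hardness.

Every network submitted to the oracle is a test network with one source that satisfies the hypothesis of Lemma~\ref{lem-expansion}. Its rates are fixed constants, $\theta$, or grid points of Lemma~\ref{lem-interp}, and its arc parameters are such grid points as well. Since $d\ge n$, it has the properties listed in Remark~\ref{rem-strong}.
\end{proof}

\section{Single entries and special cases}\label{sec-special}

This section gives two supplements. We first show that a single entry of $\pi$ is already hard to compute, and that its cost is exponential in $d$ under a standard hypothesis. We then apply the main theorems to familiar stations.

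The counting exponential time hypothesis (\#ETH) states that the satisfying assignments of 3-CNF formulas with $n$ variables cannot be counted in time $2^{o(n)}$. Curticapean~\cite{Curt18} proved that, under \#ETH, the perfect matchings of bipartite graphs with $2n$ vertices and $O(n)$ edges cannot be counted in time $2^{o(n)}$.

\begin{THM}\label{thm-entry}
Suppose that some type in $\cF$ violates Condition~\ref{cond-QR}. Then $\Prob(\cF)$ is \sP-hard even if the network is acyclic and all its stations are listed. Under \textup{\#ETH}, this problem cannot be solved in time $2^{o(d)}$ times a polynomial in the input length.
\end{THM}

\begin{proof}
Choose $\lambda$ and $c$ with $\varpi D_c\ne\lambda_c\varpi$. For $x$ in the support of $\varpi$, let $\bar m_x=m_{\one\{x\}}/\varpi(x)$, with all classes equal to $c$. These are the factorial moment densities of the past departures, given that the state at time $0$ is $x$. Put
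\begin{align*}
a_x(\nu)&=\int_{-\infty}^0\bar m_x(t)e^{\nu t}\,dt,\\
\kappa_x(\nu_1,\nu_2)&=\int_{-\infty}^0\!\int_{-\infty}^0\bar m_x(t_1,t_2)e^{\nu_1t_1+\nu_2t_2}\,dt_1\,dt_2-a_x(\nu_1)a_x(\nu_2).
\end{align*}

We claim that $\kappa_x(\nu_1,\nu_2)\ne0$ for some $x$ and some rational $\nu_1,\nu_2>0$. Suppose not. Then $\bar m_x(t_1,t_2)=\bar m_x(t_1)\bar m_x(t_2)$ almost everywhere, for every $x$. Let $X_t$ be the stationary isolated station, let $\EE_x$ denote expectation given $X_0=x$, and let $N_I$ count class-$c$ departures in an interval $I$. We obtain $\EE_x[N_I(N_I-1)]=(\EE_xN_I)^2$ for all bounded $I\subset(-\infty,0]$.

Fix $\delta>0$ and put $\chi(x)=\EE_xN_{(-\delta,0]}$. Apply the last identity to $I=(-\delta-1,-1]$ and to $I=(-\delta,0]$. The Markov property at time $-1$ gives
\[
\EE_x[\chi(X_{-1})^2]=(\EE_x[\chi(X_{-1})])^2 .
\]
Given $X_0=x$, the variable $X_{-1}$ takes every value in the support with positive probability. So $\chi$ is constant, and it equals its mean $\lambda_c\delta$. Dividing by $\delta$ and letting $\delta\downarrow0$ gives $\varpi D_c=\lambda_c\varpi$, a contradiction. Fix $x,\nu_1,\nu_2$ as in the claim, and write $\kappa=\kappa_x(\nu_1,\nu_2)$ and $a_i=a_x(\nu_i)$.

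Let $\cG$ have edge set $E$. Place an exponential station at each vertex, with rate $\nu_1$ on the left and $\nu_2$ on the right. Give each edge three sources. The first has positive class-$c$ arcs to both ends of the edge. Each of the other two has a single negative class-$c$ arc, one to each end. Let $f$ be the indicator of the state in which all sources are in $x$ and every vertex holds one customer. Use one label, of degree $2n$.

A vertex without an in-event has factor zero. Hence every vertex has exactly one in-event, and its factor is $e^{\nu_it}$. Group the diagrams according to the edge whose sources serve each vertex. After integration, an edge contributes $\varpi(x)^3$ times
\[
1,\qquad a_i-a_i=0,\qquad\text{or}\qquad(\kappa+a_1a_2)-2a_1a_2+a_1a_2=\kappa,
\]
according as it serves none, one or both of its ends. The signed coefficient is therefore
\[
\varpi(x)^{3|E|}\,\kappa^n\per\cG .
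\]
The oracle gives $\varpi(x)$ from a one-station network. Lemma~\ref{lem-extract} gives $\varpi(x)^3\kappa$ from a one-edge graph, and it gives the coefficient for $\cG$. Polynomially many bits of these three numbers determine $\per\cG$. Finally, all networks used have $d\le2n+3|E|$ stations, so the last assertion follows from Curticapean's theorem.
\end{proof}

\begin{COR}\label{cor-examples}
Let $\cF$ consist of the exponential type and any one of the following single-server types.
\begin{enumerate}
\item[(i)] First-come first-served, with a fixed non-exponential phase-type service distribution.
\item[(ii)] First-come first-served, with two classes whose exponential service rates differ.
\item[(iii)] Preemptive priority, with two classes and exponential service times.
\end{enumerate}
Then $\Mean(\cF)$ and $\Prob(\cF)$ are \sP-hard, even for acyclic networks in which only one station has the additional type.
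\end{COR}

\begin{proof}
By Theorems~\ref{thm-prob} and~\ref{thm-mean} and Remark~\ref{rem-strong}, it suffices to show that Condition~\ref{cond-Burke} fails. Take small positive rational arrival rates.

For (i) we use a classical calculation (see~\cite{Finc59}). Let $\lambda$ be the arrival rate, $\varrho$ the load, and $\widehat S$ the Laplace transform of the service time. A departure leaves the station empty with probability $1-\varrho$. Hence a stationary interdeparture time has transform $\widehat S(s)(\lambda+\varrho s)/(\lambda+s)$. This equals $\lambda/(\lambda+s)$ only if the service time is exponential.

In (ii), the total departure stream is that of (i) with a hyperexponential service distribution. In (iii), no customer of the high class $1$ is present just after a departure of the low class $2$. Thus $m(2,t;1,t')\to0\ne\lambda_1\lambda_2$ as $t'\downarrow t$.
\end{proof}

\begin{REM}
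Case (i) includes Erlang service with two phases. By Little's law, the conclusion for mean queue lengths also holds for the mean sojourn time at a station.
\end{REM}

\section{Concluding Remarks}\label{sec-concluding}

We have shown that, unless \sP{} is tractable, the classical sufficient conditions mark the exact boundary of efficient evaluation. The boundary is quasi-reversibility for stationary probabilities, and Poisson departures for mean queue lengths in acyclic networks. General constructions for UBH-MCs, such as that of~\cite{Masu23}, remain convergent beyond this boundary. No reformulation or stopping rule can make them run in polynomial time there.

The theorems concern time polynomial in the number of stations and in the number $b$ of correct bits. They do not exclude efficient methods for a fixed number of stations. Nor do they exclude methods, such as simulation, whose cost is polynomial in $2^b$.

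Two questions remain open. The first is the complexity of mean queue lengths in networks with cycles, for types that satisfy Condition~\ref{cond-Burke} but not Condition~\ref{cond-QR}. Such types exist: an exponential server that also records whether its last transition was a departure is one. The second is whether hardness persists for queues in series, where the overtaking used in Section~\ref{sec-main} is impossible.

\appendix

\section{Two lemmas on polynomials}\label{app}

This appendix proves the two elementary facts used above. The first recovers a Taylor coefficient from approximate values at positive points.

\begin{LEM}\label{lem-interp}
Fix $h\ge1$ and put $K=2\cdot11^h$. Let $F(v)=\sum_{\mathbf k}c_{\mathbf k}v^{\mathbf k}$ be a power series in $h$ variables with $\sum_{\mathbf k}|c_{\mathbf k}|\rho^{|\mathbf k|}\le B$, where $\rho\in(0,1]$ is rational and $B\ge1$. Let $P\ge|\mathbf k|$ be an integer. Suppose that $F$ is known within $BK^{-P-1}$ on the grid
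\[
\Bigl\{\frac{\rho j}{K(P+1)}:\ j=1,\dots,P+1\Bigr\}^h .
\]
Then interpolation gives $c_{\mathbf k}$ within $B(K/\rho)^{|\mathbf k|}2^{-P}$. In particular, $P=O(b+\log B+|\mathbf k|\log(K/\rho))$ suffices for accuracy $2^{-b}$.
\end{LEM}

\begin{proof}
Replace $F(v)$ by $F(\rho v/K)$, so that the nodes become $j/(P+1)$. On the grid, the terms with some exponent above $P$ contribute at most $BK^{-P-1}$. The data are therefore within $2BK^{-P-1}$ of a polynomial of degree at most $P$ in each variable.

In one variable, the absolute values of all coefficients of all Lagrange basis polynomials add up to at most
\[
\sum_{j=1}^{P+1}\frac{2^P(P+1)^P}{(j-1)!\,(P+1-j)!}=\frac{4^P(P+1)^P}{P!}\le11^{P+1}.
\]
So each coefficient is recovered within $11^{h(P+1)}\cdot2BK^{-P-1}=B2^{-P}$. Undoing the scaling multiplies this error by $(K/\rho)^{|\mathbf k|}$.
\end{proof}

The second fact is that the high-order differences of a bounded nonconstant sequence cannot all be very small. Its proof uses Markov's inequality for polynomials in the same way as Nisan and Szegedy~\cite{Nisa94}.

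\begin{LEM}\label{lem-diff}
Suppose that $|\beta_j|\le B$ for all $j\ge0$, and that $|\beta_{j_1}-\beta_0|\ge c>0$. If $N\ge1$ and $J>16N^2j_1B/c$ are integers, then
\[
\max_{0\le j\le J}|\Delta^N\beta_j|\ge\frac{c}{4J^N}.
\]
\end{LEM}

\begin{proof}
Suppose not. Since $c\le2B$, we have $J>8N^2j_1$. Let $q$ be the polynomial of degree less than $N$ that agrees with $\beta$ at $0,\dots,N-1$. The sequence $\beta-q$ is the $N$-fold partial sum of $\Delta^N\beta$. Hence, for integers $0\le j\le J$,
\[
|\beta_j-q(j)|\le\binom jN\max_{0\le i\le J}|\Delta^N\beta_i|<\frac c4 .
\]
Let $\ell$ be the maximum of $|q'|$ on $[0,J]$. The last inequality gives $\ell\ge c/(2j_1)$, and it also gives $|q|\le2B+\ell/2$ on $[0,J]$. Markov's inequality states that $\ell\le(2N^2/J)\max_{[0,J]}|q|$. As $J\ge2N^2$, it follows that $\ell\le8N^2B/J$. Thus $J\le16N^2j_1B/c$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
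\bibitem{BCMP75} F.~Baskett, K.~M. Chandy, R.~R. Muntz and F.~G. Palacios. Open, closed, and mixed networks of queues with different classes of customers. \emph{J. ACM} 22 (1975), 248--260.
\bibitem{Blan19} J.~Blanchet and X.~Chen. Perfect sampling of generalized Jackson networks. \emph{Math. Oper. Res.} 44 (2019), 693--714.
\bibitem{Blas95} B.~B{\l}aszczyszyn. Factorial moment expansion for stochastic systems. \emph{Stochastic Process. Appl.} 56 (1995), 321--335.
\bibitem{Burk56} P.~J. Burke. The output of a queuing system. \emph{Oper. Res.} 4 (1956), 699--704.
\bibitem{Chao98} X.~Chao, M.~Miyazawa, R.~F. Serfozo and H.~Takada. Markov network processes with product form stationary distributions. \emph{Queueing Syst.} 28 (1998), 377--401.
\bibitem{Curt18} R.~Curticapean. Block interpolation: a framework for tight exponential-time counting complexity. \emph{Inform. and Comput.} 261 (2018), 265--280.
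\bibitem{Finc59} P.~D. Finch. The output process of the queueing system M/G/1. \emph{J. Roy. Statist. Soc. Ser. B} 21 (1959), 375--380.
\bibitem{Gama07} D.~Gamarnik. On the undecidability of computing stationary distributions and large deviation rates for constrained random walks. \emph{Math. Oper. Res.} 32 (2007), 257--265.
\bibitem{Gama09} D.~Gamarnik and D.~Katz. On deciding stability of multiclass queueing networks under buffer priority scheduling policies. \emph{Ann. Appl. Probab.} 19 (2009), 2008--2037.
\bibitem{Hoog88} G.~Hooghiemstra, M.~Keane and S.~van de Ree. Power series for stationary distributions of coupled processor models. \emph{SIAM J. Appl. Math.} 48 (1988), 1159--1166.
\bibitem{Jack57} J.~R. Jackson. Networks of waiting lines. \emph{Oper. Res.} 5 (1957), 518--521.
\bibitem{Kell79} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{Lout94} G.~Louth, M.~Mitzenmacher and F.~Kelly. Computational complexity of loss networks. \emph{Theoret. Comput. Sci.} 125 (1994), 45--59.
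\bibitem{Masu19} H.~Masuyama. A sequential update algorithm for computing the stationary distribution vector in upper block-Hessenberg Markov chains. \emph{Queueing Syst.} 92 (2019), 173--200.
\bibitem{Masu23} H.~Masuyama. A new matrix-infinite-product-form solution for upper block-Hessenberg Markov chains and its quasi-algorithmic constructibility. \emph{Adv. Appl. Probab.} 55 (2023); arXiv:1904.11199.
\bibitem{Nisa94} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4 (1994), 301--313.
\bibitem{Papa99} C.~H. Papadimitriou and J.~N. Tsitsiklis. The complexity of optimal queuing network control. \emph{Math. Oper. Res.} 24 (1999), 293--305.
\bibitem{Reim89} M.~I. Reiman and B.~Simon. Open queueing systems in light traffic. \emph{Math. Oper. Res.} 14 (1989), 26--59.
\bibitem{Vali79a} L.~G. Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8 (1979), 189--201.
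\bibitem{Vali79b} L.~G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8 (1979), 410--421.
\bibitem{Walr80} J.~Walrand and P.~Varaiya. Sojourn times and the overtaking condition in Jacksonian networks. \emph{Adv. Appl. Probab.} 12 (1980), 1000--1018.
\bibitem{Whit83} W.~Whitt. The queueing network analyzer. \emph{Bell System Tech. J.} 62 (1983), 2779--2815.
\bibitem{Wolf80} D.~Wolf. Approximation of the invariant probability measure of an infinite stochastic matrix. \emph{Adv. Appl. Probab.} 12 (1980), 710--726.
\end{thebibliography}

\end{document}
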